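\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\Mk}{\mathcal{M}_k}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\title[Majorant series in complete Pick spaces]{The growth of majorant series in multiplier algebras of complete Pick spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	In a complete Pick space with a basis of monomials, the majorant series of a contractive multiplier is at most $\sqrt{k(x,x)}$ at the point $x$. We prove that this bound is attained up to a factor $1+o(1)$ as $k(x,x)\to\infty$, uniformly over all such spaces. For $H^\infty$ this is a theorem of Bombieri and Bourgain. The proof rests on an inverse theorem for random walks on semigroups. We also show that every function in the space is dominated coefficientwise by a multiplier of comparable norm, and we compute the largest majorant exactly when $k(x,x)\leq2$.
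\end{abstract}

\maketitle

\section{Introduction}
Let $\mm(r)$ be the supremum of $\sum_{j\geq0}\lvert a_j\rvert r^j$ over all functions $\sum_{j\geq0}a_jz^j$ in the unit ball of $H^\infty$. The theorem of Bohr and F.~Wiener \cite{Bohr} says that $\mm(r)=1$ precisely when $r\leq1/3$. Bombieri \cite{Bombieri} computed $\mm(r)$ for $1/3\leq r\leq1/\sqrt2$. At the other end of the range, Bombieri and Bourgain \cite{BB} used Kahane's construction of ultraflat polynomials \cite{Kahane} to show that
\begin{equation}\label{eq:bb}
	\mm(r)\sim\frac{1}{\sqrt{1-r^2}},\qquad r\to1^-.
\end{equation}
Thus the bound supplied by the Cauchy--Schwarz inequality, which uses only the $H^2$ norm, is asymptotically exact.

Brevig, Seip, and Zlotnikov \cite{BSZ} recently found that the first of these three theorems is a fact about complete Pick spaces. We show here that the same is true of the other two. Our main concern is \eqref{eq:bb}, where the one-variable construction has no direct counterpart.

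We work in the framework of \cite{BSZ}, with one added hypothesis.

\begin{definition}
	A reproducing kernel Hilbert space $\Hk$ on a set $X$ is \emph{admissible} if $k(\cdot,x_0)\equiv1$ for some $x_0$ in $X$ and $\Hk$ has an orthogonal basis $\{e_\lambda\}_{\lambda\in\Lambda}$, indexed by a countable abelian semigroup with identity $0$, such that $e_0\equiv1$ and $e_\lambda e_\mu=e_{\lambda+\mu}$. It has the \emph{diagonal complete Pick property} if $k\not\equiv1$ and $k=1+\kappa k$, where
	\[\kappa(x,y)=\sum_{\lambda\neq0}c_\lambda e_\lambda(x)\overline{e_\lambda(y)},\qquad c_\lambda\geq0.\]
	We call $\Hk$ a \emph{monomial Pick space} if it has both properties and $\Lambda$ is \emph{cancellative}, meaning that $\lambda+\mu=\lambda'+\mu$ implies $\lambda=\lambda'$.
\end{definition}

Cancellation is automatic when the $e_\lambda$ are analytic functions on a domain. It holds in all the classes of complete Pick spaces treated in \cite{BSZ}: the Drury--Arveson spaces, the spaces of power series, and the spaces of Dirichlet series.

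Put $b_\lambda=\|e_\lambda\|_{\Hk}^{-2}$, so that $k(x,y)=\sum_\lambda b_\lambda e_\lambda(x)\overline{e_\lambda(y)}$. Then $b_0=1$, and $e_\lambda(x_0)=0$ for $\lambda\neq0$. The multiplier algebra $\Mk$ is contractively contained in $\Hk$, so every multiplier has an expansion $\varphi=\sum_\lambda\widehat\varphi(\lambda)e_\lambda$. We define
\[M\varphi(x)=\sum_{\lambda\in\Lambda}\lvert\widehat\varphi(\lambda)e_\lambda(x)\rvert\qquad\text{and}\qquad\mm(x)=\sup_{\|\varphi\|_{\Mk}\leq1}M\varphi(x).\]
The Cauchy--Schwarz inequality gives $\mm(x)\leq\sqrt{k(x,x)}$, and the main theorem of \cite{BSZ} is that $\mm(x)=1$ if and only if $k(x,x)\leq9/8$. Our main result is the following.

\begin{theorem}\label{thm:main}
	For every $\varepsilon>0$ there is a number $K_0$, depending only on $\varepsilon$, with the following property. If $\Hk$ is a monomial Pick space and $k(x,x)\geq K_0$, then there is $\varphi$ in $\Mk$ such that
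	\[\|\varphi\|_{\Mk}\leq1+\varepsilon\qquad\text{and}\qquad\lvert\widehat\varphi(\lambda)\rvert\geq\frac{b_\lambda\lvert e_\lambda(x)\rvert}{\sqrt{k(x,x)}}\quad\text{for every }\lambda\text{ in }\Lambda.\]
	In particular,
	\[\frac{\sqrt{k(x,x)}}{1+\varepsilon}\leq\mm(x)\leq\sqrt{k(x,x)}.\]
\end{theorem}

In other words, the normalized reproducing kernel is dominated coefficientwise by a multiplier of almost the same norm. The proof has three parts.

\begin{enumerate}
	\item[(i)] A function with small autocorrelations is close to a contractive multiplier. This follows from an inequality of Aleman, Hartz, McCarthy, and Richter \cite{AHMR}.
	\item[(ii)] The squared moduli of the terms of the kernel form the Green function of a random walk on $\Lambda$. We prove that either random phases make the autocorrelations small, or the Green function is almost invariant along a single arithmetic progression.
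	\item[(iii)] In the second case we place quadratic phases along that progression where the Green function is large, and random phases of complementary frequencies elsewhere.
\end{enumerate}

Part (i) alone settles the coefficient problem for $\Mk$ up to a constant.

\begin{theorem}\label{thm:coeff}
	Let $\Hk$ be a monomial Pick space. For every $f$ in $\Hk$ there is $\varphi$ in $\Mk$ such that $\|\varphi\|_{\Mk}\leq2^{11}\|f\|_{\Hk}$ and $\lvert\widehat\varphi(\lambda)\rvert\geq\lvert\widehat f(\lambda)\rvert$ for every $\lambda$ in $\Lambda$.
\end{theorem}

For $H^\infty$ this is Kislyakov's theorem \cite{Kislyakov}, the analytic version of the theorem of de Leeuw, Kahane, and Katznelson \cite{LKK}. For the Dirichlet space, a qualitative version follows from the work of Cochran, Shapiro, and Ullrich \cite{CSU} on random multipliers. By duality, Theorem~\ref{thm:coeff} identifies every inequality of majorant type that holds in $\Mk$.

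\begin{corollary}\label{cor:paley}
	Let $\Hk$ be a monomial Pick space and let $y_\lambda\geq0$. Then $\sum_\lambda y_\lambda\lvert\widehat\varphi(\lambda)\rvert<\infty$ for every $\varphi$ in $\Mk$ if and only if $\sum_\lambda b_\lambda y_\lambda^2<\infty$.
\end{corollary}

Our last result continues the theorem of \cite{BSZ} past the Bohr set. It is a short addition to the arguments of that paper, and it shows that $\mm(x)$ depends only on $k(x,x)$ in the whole of Bombieri's range.

\begin{theorem}\label{thm:bombieri}
	Let $\Hk$ be an admissible space with the diagonal complete Pick property. If $9/8\leq k(x,x)\leq2$, then
	\[\mm(x)=\frac{3\sqrt{k(x,x)}-\sqrt8}{\sqrt{k(x,x)-1}}.\]
\end{theorem}

Here are some instances of Theorem~\ref{thm:main}, followed by two examples that show what its hypotheses are for.

\begin{example}[Power series]
	For the kernel $(1-\overline wz)^{-\alpha}$ with $0<\alpha\leq1$, we get $\mm(r)\sim(1-r^2)^{-\alpha/2}$ as $r\to1^-$. For the Dirichlet space, whose kernel is $\sum_{j\geq0}(\overline wz)^j/(j+1)$, we get
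	\[\mm(r)\sim\sqrt{\log\frac{1}{1-r}}.\]
\end{example}

\begin{example}[Dirichlet series]
	For McCarthy's kernel $1/(2-\zeta(s+\overline w))$ from \cite{McCarthy}, the supremum of $\sum_n\lvert a_n\rvert n^{-\sigma}$ over all contractive multipliers $\sum_na_nn^{-s}$ is asymptotic to $(2-\zeta(2\sigma))^{-1/2}$ as $\sigma$ decreases to the solution of $\zeta(2\sigma)=2$.
\end{example}

\begin{example}[Without cancellation]
	Let $X=\{x_0,x_1\}$, let $\Lambda=\{0,1\}$ with $1+1=1$, and let $e_1$ be the indicator function of $x_1$. Every $b_1>0$ gives an admissible space with the diagonal complete Pick property. Here $k(x_1,x_1)=1+b_1$ is arbitrarily large, whereas
	\[M\varphi(x_1)=\lvert\varphi(x_0)\rvert+\lvert\varphi(x_1)-\varphi(x_0)\rvert\leq3\|\varphi\|_{\Mk}.\]
\end{example}

\begin{example}[Without the Pick property]
	For $H^2(\mathbb{D}^n)$, let $z$ be the point whose coordinates all equal $\sqrt{(\log n)/(2n)}$. Then $k(z,z)\geq\sqrt n$, but $\mm(z)=1$ for large $n$ by the theorem of Bayart, Pellegrino, and Seoane-Sep\'ulveda \cite{BPS}.
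\end{example}

Two limitations should be stated. We do not give a rate of convergence in Theorem~\ref{thm:main}, and for $H^\infty$ the estimate in \cite{BB} is far more precise than ours. More importantly, our methods do not reach $H^\infty(\mathbb{D}^n)$ for $n\geq2$. We have not been able to determine its Bohr set or to solve its coefficient problem in general dimension.

\subsection*{Organization} Sections~\ref{sec:sarason}, \ref{sec:walks}, and \ref{sec:phases} carry out parts (i), (ii), and (iii), respectively. Each opens with the situation in the disc. Theorem~\ref{thm:coeff} is proved in Section~\ref{sec:sarason}, Theorem~\ref{thm:main} in Section~\ref{sec:phases}, and Theorem~\ref{thm:bombieri} in Section~\ref{sec:bombieri}.

\subsection*{AI disclosure} The proofs and the text of this paper were produced by Claude, an AI system.

\section{Sarason functions}\label{sec:sarason}
Let $g$ be a polynomial of unit norm in $H^2$, and write $\lvert g\rvert^2=1+\mre W$ on the circle, with $W$ analytic and $W(0)=0$. Then $g/(1+W/2)$ lies in the unit ball of $H^\infty$, and it is close to $g$ in $H^2$ if $W$ is small. The coefficients of $W$ are twice the autocorrelations of the coefficients of $g$. We shall extend this observation to a monomial Pick space $\Hk$, whose norm we denote simply by $\|\cdot\|$.

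Since $e_\lambda(x_0)=0$ for $\lambda\neq0$, the semigroup has the following property.
\begin{equation}\label{eq:nounits}
	\text{A nonempty sum of nonzero elements of $\Lambda$ is nonzero.}
\end{equation}
Together with cancellation, this shows that the partial sums of a sequence of nonzero elements of $\Lambda$ are distinct. Let $v_\lambda=\sqrt{b_\lambda}\,e_\lambda$ be the normalized basis, and set $c_0=0$.

\begin{lemma}\label{lem:renewal}
	We have $b=\sum_{m\geq0}c^{*m}$, where $*$ denotes convolution on $\Lambda$. Moreover, $v_\lambda v_\mu=\varrho(\lambda,\mu)v_{\lambda+\mu}$ with $0<\varrho(\lambda,\mu)\leq1$, and every $v_\mu$ is a contractive multiplier.
\end{lemma}

\begin{proof}
	Put $b'=\sum_{m\geq0}c^{*m}$. Since $\kappa(x,x)<1$, we may expand $k=\sum_{m\geq0}\kappa^m$ and obtain $k(x,y)=\sum_\lambda b'_\lambda e_\lambda(x)\overline{e_\lambda(y)}$. Hence the kernel $k(x,y)-b'_\lambda e_\lambda(x)\overline{e_\lambda(y)}$ is positive semi-definite. This means that $\sqrt{b'_\lambda}\,e_\lambda$ lies in the unit ball of $\Hk$, that is, $b'_\lambda\leq b_\lambda$. The two expansions of $k(x,x)$ agree and no $e_\lambda$ vanishes identically, so $b'=b$.

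	Thus $b_\lambda$ is the sum of $c_{\lambda_1}\cdots c_{\lambda_m}$ over all finite sequences of nonzero elements with sum $\lambda$. A sequence with sum $\lambda+\mu$ has at most one initial part with sum $\lambda$. Concatenation therefore gives $\varrho(\lambda,\mu)^2=b_\lambda b_\mu/b_{\lambda+\mu}\leq1$. Finally, $\lambda\mapsto\lambda+\mu$ is injective, so multiplication by $v_\mu$ is a weighted shift with weights at most $1$.
\end{proof}

We refer to finite linear combinations of the $v_\lambda$ as polynomials. For a polynomial $g$, define
\[E(g)=\sum_{\mu\neq0}\lvert\langle g,v_\mu g\rangle\rvert^2\qquad\text{and}\qquad W_g=2\sum_{\mu\neq0}\langle g,v_\mu g\rangle v_\mu.\]
The sums are finite by cancellation, and $\|W_g\|^2=4E(g)$. The function $\|g\|^2+W_g$ is called the Sarason function of $g$. The next inequality is due to Aleman, Hartz, McCarthy, and Richter \cite{AHMR}. We include a proof in the case we need.

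\begin{lemma}\label{lem:sarason}
	If $g$ is a polynomial and $h$ is in $\Hk$, then
	\[\|gh\|^2\leq\|g\|^2\|h\|^2+\mre\langle W_gh,h\rangle.\]
\end{lemma}

\begin{proof}
	For a bounded operator $T$, put $\Sigma(T)=\sum_\lambda c_\lambda M_{e_\lambda}TM_{e_\lambda}^*$. Testing on kernel functions and using $\kappa k=k-1$, we find that $\Sigma(I)=I-P$, where $Ph=h(x_0)$ is the projection onto the constants. In particular, the row operator $R=(\sqrt{c_\lambda}M_{e_\lambda})_\lambda$ is a contraction. Since $gh-h(x_0)g=M_gRR^*h=R(M_g\otimes I)R^*h$, we get
	\begin{equation}\label{eq:row}
		\|gh-h(x_0)g\|^2\leq\langle\Sigma(M_g^*M_g)h,h\rangle.
	\end{equation}
	Let $V=\|g\|^2+W_g$. Then $M_V-\Sigma(M_V)=M_VP$, and expanding $h$ in the basis gives
	\[\langle M_VPh,h\rangle=h(x_0)\langle V,h\rangle=2h(x_0)\langle g,gh\rangle-\lvert h(x_0)\rvert^2\|g\|^2.\]
	The real part of this is $\|gh\|^2-\|gh-h(x_0)g\|^2$. By \eqref{eq:row}, the operator $T=\mre M_V-M_g^*M_g$ therefore satisfies $T\geq\Sigma(T)$. Iterating, we get $T\geq\Sigma^n(T)\geq-\|T\|\Sigma^n(I)$. The contractions $\Sigma^n(I)$ tend weakly to $0$, because $\langle\Sigma^n(I)k(\cdot,y),k(\cdot,x)\rangle=\kappa(x,y)^nk(x,y)$. Hence $T\geq0$.
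\end{proof}

\begin{lemma}\label{lem:truncation}
	If $g\neq0$ is a polynomial and $0<t\leq1$, then there is $\varphi$ in $\Mk$ with
	\[\|\varphi\|_{\Mk}\leq\frac{\|g\|}{t}\qquad\text{and}\qquad\|g-\varphi\|\leq\frac{t\sqrt{E(g)}}{\|g\|}.\]
\end{lemma}

\begin{proof}
	We may assume that $\|g\|=1$. Put $\psi=1+t^2W_g/2$. Lemma~\ref{lem:sarason} gives $\mre M_\psi\geq1/2$, so $\psi$ is invertible in $\Mk$. It also gives
	\[\|\psi h\|^2\geq\|h\|^2+t^2\mre\langle W_gh,h\rangle\geq t^2\|gh\|^2.\]
	Hence $\varphi=g/\psi$ has multiplier norm at most $1/t$. Since $g-\varphi=t^2\varphi W_g/2$, we get $\|g-\varphi\|\leq t\|W_g\|/2$.
\end{proof}

\begin{lemma}\label{lem:random}
	If $a$ is a nonnegative sequence in $\ell^2(\Lambda)$ and $0<t\leq1$, then there are $g$ in $\Hk$ and $\varphi$ in $\Mk$ such that $\lvert\langle g,v_\lambda\rangle\rvert=a_\lambda$ for every $\lambda$,
	\[\|\varphi\|_{\Mk}\leq\|a\|_2/t,\qquad\text{and}\qquad\|g-\varphi\|\leq t\|a\|_2.\]
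\end{lemma}

\begin{proof}
	Assume that $a\neq0$, and choose a finite set $F$ outside which $a$ has norm at most $t\|a\|_2/4$. Let $\zeta_\lambda$ be independent and uniformly distributed on the unit circle. Put $g=\sum_\lambda\zeta_\lambda a_\lambda v_\lambda$, and let $g_F$ be the part of this sum indexed by $F$. For fixed $\mu\neq0$, the random variables $\zeta_{\lambda+\mu}\overline{\zeta_\lambda}$ are orthonormal. By Lemma~\ref{lem:renewal},
	\[\mathbb{E}E(g_F)\leq\sum_{\mu\neq0}\,\sum_{\lambda,\lambda+\mu\in F}a_\lambda^2a_{\lambda+\mu}^2\leq\frac{\|g_F\|^4}{2},\]
	since an unordered pair occurs at most once in the sum. Fix an outcome that is no worse than the mean and apply Lemma~\ref{lem:truncation} to $g_F$. The total error is at most $(1/\sqrt2+1/4)t\|a\|_2$.
\end{proof}

To pass from approximation to domination we use the iteration of de Leeuw, Kahane, and Katznelson \cite{LKK}. It is important here that a good first approximation is barely disturbed.

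\begin{lemma}\label{lem:correction}
	Let $g$ be in $\Hk$, let $\varphi_0$ be in $\Mk$, and let $0<\theta\leq1$. There is $\varphi$ in $\Mk$ such that $\lvert\widehat\varphi(\lambda)\rvert\geq\lvert\widehat g(\lambda)\rvert$ for every $\lambda$ and
	\[\|\varphi\|_{\Mk}\leq(1+\theta)\|\varphi_0\|_{\Mk}+2^{11}\theta^{-2}\|g-\varphi_0\|.\]
\end{lemma}

\begin{proof}
	Put $a_\lambda=\lvert\langle g,v_\lambda\rangle\rvert$, $t_j=1+2^{-j}\theta$, and $\eta_j=2\cdot8^{-j}\|g-\varphi_0\|$. We construct $G_j$ in $\Hk$ and $\Phi_j$ in $\Mk$ such that
	\[\lvert\langle G_j,v_\lambda\rangle\rvert\geq t_ja_\lambda\quad\text{for every }\lambda\qquad\text{and}\qquad\|G_j-\Phi_j\|\leq\eta_j,\]
	starting from $G_0=t_0g$ and $\Phi_0=t_0\varphi_0$.

	Given $G_j$ and $\Phi_j$, let $S$ be the set of $\lambda$ for which $\lvert\langle\Phi_j,v_\lambda\rangle\rvert<t_{j+1}a_\lambda$. On $S$ we have $\lvert\langle G_j-\Phi_j,v_\lambda\rangle\rvert\geq2^{-j-1}\theta a_\lambda$, so $\|4a1_S\|_2\leq2^{j+3}\eta_j/\theta$. Lemma~\ref{lem:random}, applied to $4a1_S$ with $t=2^{-j-6}\theta$, produces $g'$ and $\varphi'$ with
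	\[\|g'-\varphi'\|\leq\eta_{j+1}\qquad\text{and}\qquad\|\varphi'\|_{\Mk}\leq2^{9-j}\theta^{-2}\eta_0.\]
	Since $t_{j+1}\leq2$, the functions $G_{j+1}=\Phi_j+g'$ and $\Phi_{j+1}=\Phi_j+\varphi'$ have the required properties. The sequence $\Phi_j$ converges in $\Mk$ to a function $\varphi$ with the stated norm bound, and $G_j\to\varphi$ in $\Hk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coeff} and Corollary~\ref{cor:paley}]
	Apply Lemma~\ref{lem:correction} with $g=f$, $\varphi_0=0$, and $\theta=1$. It follows that $\sum_\lambda y_\lambda\lvert\widehat\varphi(\lambda)\rvert$ converges for every $\varphi$ in $\Mk$ if and only if it converges for every $\varphi$ in $\Hk$. This is the case exactly when $(\sqrt{b_\lambda}\,y_\lambda)_\lambda$ is square summable.
\end{proof}

\section{Random walks}\label{sec:walks}
For the Szeg\H{o} kernel, the terms of $k(r,r)$ are $w(j)=r^{2j}$. This is the probability that a walk which takes unit steps, and is killed with probability $1-r^2$ before each step, reaches $j$. The sequence $w$ has sum $K=(1-r^2)^{-1}$, its squared $\ell^2$ norm is about $K/2$, and it varies slowly. We shall see that a large $\ell^2$ norm always forces slow variation in one direction.

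Fix a point $x$ and put
\[K=k(x,x),\qquad p(\lambda)=c_\lambda\lvert e_\lambda(x)\rvert^2,\qquad w(\lambda)=\lvert v_\lambda(x)\rvert^2.\]
Then $p$ has total mass $q=1-1/K$ and $w$ has total mass $K$. By Lemma~\ref{lem:renewal},
\[w=\sum_{t\geq0}p^{*t}.\]
So $w(\lambda)$ is the expected number of visits to $\lambda$ of the killed walk with step distribution $p$. The walk visits no point twice, and hence $w\leq1$.

Being cancellative, $\Lambda$ embeds in its group of differences $G$. We extend $p$ and $w$ by zero to $G$. By \eqref{eq:nounits}, every nonzero $\gamma$ in $\Lambda$ has infinite order, and its negative multiples lie outside $\Lambda$. Set
\[D(\lambda)=\|w-w(\cdot-\lambda)\|_2^2,\]
and note that $\sqrt D$ is subadditive.

\begin{lemma}\label{lem:walk}
	For every $t\geq1$,
	\begin{equation}\label{eq:walkD}
		\sum_\lambda p^{*t}(\lambda)D(\lambda)\leq2t.
	\end{equation}
	For every probability distribution $\nu$ on $G$,
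	\begin{equation}\label{eq:differences}
		\|\nu*w\|_2^2\leq K\sum_{\lambda,\mu}\nu(\lambda)\nu(\mu)w(\lambda-\mu).
	\end{equation}
\end{lemma}

\begin{proof}
	The left-hand side of \eqref{eq:walkD} is
	\[2q^t\|w\|_2^2-2\langle w,p^{*t}*w\rangle\leq2\langle w,w-p^{*t}*w\rangle=2\sum_{s<t}\langle w,p^{*s}\rangle\leq2t.\]
	On the dual group of $G$ we have $\widehat w=1/(1-\widehat p\,)$ and $\mre(1-\widehat p\,)\geq1/K$. Hence $\lvert\widehat w\rvert^2\leq K\mre\widehat w$. Integrating this against $\lvert\widehat\nu\rvert^2$ gives \eqref{eq:differences}.
\end{proof}

The next lemma is the inverse theorem mentioned in the introduction. It takes the place of the renewal theorem, which applies to one walk at a time and gives no uniformity.

\begin{lemma}\label{lem:inverse}
	For every $0<\delta\leq1$ there is a constant $C_0$, depending only on $\delta$, such that the following holds. If $K\geq2/\delta$ and $\|w\|_2^2\geq\delta K$, then there is a nonzero $\gamma$ in $\Lambda$ with
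	\begin{equation}\label{eq:smooth}
		D(n\gamma)\leq C_0n\qquad\text{for }n=1,2,3,\ldots.
	\end{equation}
\end{lemma}

\begin{proof}
	In this proof $C$ denotes constants that depend only on $\delta$. Let $X_0,X_1,\ldots$ be independent with distribution $\nu=p/q$, and put $S_t=X_1+\cdots+X_t$.

	We first find a step of large probability. Let $\gamma$ be a point at which $\nu$ attains its maximum $\eta$. The function $\nu*w$ equals $w/q$ away from $0$ and vanishes at $0$. So \eqref{eq:differences} gives
	\[\frac\delta4\leq q\Bigl(\delta-\frac1K\Bigr)\leq\sum_\lambda\nu(\lambda)w(\lambda)\leq\sum_{t\geq1}\mathbb{P}(S_t=X_0).\]
	The events on the right are disjoint, and each has probability at most $\eta$. If $S_t=X_0$ for some $t>N\geq1$, then $X_0-X_i$ is in $\Lambda\setminus\{0\}$ for $i=1,\ldots,N$. By \eqref{eq:nounits}, at most one of $X_0,\ldots,X_N$ can exceed all the others in this sense. By symmetry, the probability that $X_0$ does so is at most $1/(N+1)$. Thus
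	\[\frac\delta4\leq N\eta+\frac{1}{N+1},\]
	and the choice $N=\lceil8/\delta\rceil$ gives $\eta\geq\delta^2/72$. By \eqref{eq:walkD} with $t=1$, we have $D(\gamma)\leq C$.

	Next put $\omega(J)=\max_{0\leq j\leq J}\sqrt{D(j\gamma)}$. We claim that
	\begin{equation}\label{eq:doubling}
		\omega(2J)\leq\omega(J)+C\sqrt J
	\end{equation}
	whenever $J\geq80/\delta$ and $\omega(J)\leq\|w\|_2/2$. For such $J$, the convolution of $w$ with the uniform distribution on $\{0,\gamma,\ldots,J\gamma\}$ has norm at least $\|w\|_2/2$. Applying \eqref{eq:differences} to that distribution, we get
	\begin{equation}\label{eq:line}
		\sum_{j=0}^Jw(j\gamma)\geq\frac{\delta J}{4}.
	\end{equation}

	Most of the visits counted in \eqref{eq:line} happen early. Let $T=\lceil2J/\eta\rceil$. If $S_t=j\gamma$, then by cancellation and \eqref{eq:nounits} at most $j$ of the steps $X_1,\ldots,X_t$ equal $\gamma$. By Chebyshev's inequality, the probability that at most $J$ of the first $T$ steps equal $\gamma$ is at most $4/(T\eta)\leq2/J$. Since no point is visited twice,
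	\[\sum_{j=0}^J\sum_{t>T}p^{*t}(j\gamma)\leq\frac{2(J+1)}{J}\leq4.\]
	The terms with $j<\delta J/16$ contribute at most $\delta J/16+1$ to \eqref{eq:line}. Consequently,
	\[\sum_{\delta J/16\leq j\leq J}\ \sum_{t=1}^Tp^{*t}(j\gamma)\geq\frac{\delta J}{8}.\]
	On the other hand, \eqref{eq:walkD} gives $\sum_{t=1}^T\sum_\lambda p^{*t}(\lambda)D(\lambda)\leq T(T+1)$. Hence there is $j$ with $\delta J/16\leq j\leq J$ and
	\[D(j\gamma)\leq\frac{8T(T+1)}{\delta J}\leq CJ.\]
	Every $n\leq2J$ can be written as $n=lj+i$ with $l\leq32/\delta$ and $0\leq i<j$. The subadditivity of $\sqrt D$ now gives \eqref{eq:doubling}.

	Finally, let $J_i=2^i\lceil80/\delta\rceil$. We have $\omega(J_0)\leq J_0\sqrt{D(\gamma)}\leq C$. Summing \eqref{eq:doubling}, we find that $\omega(J_i)\leq C\sqrt{J_i}$ for all $i$ up to and including the first index for which $\omega(J_i)>\|w\|_2/2$. Beyond that index, we use $\omega(n)\leq2\|w\|_2\leq4\omega(J_i)$. This proves \eqref{eq:smooth}.
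\end{proof}

\section{Quadratic phases}\label{sec:phases}
Random phases do not give the constant $1$ in \eqref{eq:bb}. The device that does, which goes back to Hardy and Littlewood and underlies \cite{Kahane} and \cite{BB}, is a phase whose frequency sweeps the circle once, at a speed proportional to $w(j)$. We shall use it on the part of $G$ where $w$ is large. The rest of $G$ may carry much of the mass of $w$ and may have no useful structure. There we use random phases whose frequencies fill the remainder of the circle.

For a unimodular function $u$ on $G$, define
\[A(\mu)=\sum_\lambda w(\lambda)u(\lambda+\mu)\overline{u(\lambda)}\qquad\text{and}\qquad\mathcal{E}(u)=\frac{1}{K^2}\sum_{\mu\neq0}w(\mu)\lvert A(\mu)\rvert^2.\]
Our aim is to make $\mathcal{E}(u)$ small. We write $\ee(\theta)=\exp(2\pi i\theta)$ and measure arcs and distances in $\mathbb{R}/\mathbb{Z}$. Implied constants in $\lesssim$ are absolute.

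\begin{lemma}\label{lem:chirp}
	Let $\Gamma=[\alpha,\alpha+\ell]$ with $0<\ell\leq1/2$, and put
	\[U(\theta)=\sum_{m=0}^{n-1}\ee\Bigl(\alpha m+\frac{\ell m^2}{2n}-m\theta\Bigr).\]
	\begin{enumerate}
		\item[(a)] We have $\lvert U(\theta)\rvert\lesssim1/\dist(\theta,\Gamma)$, and the same bound holds for the sum over any subinterval of $\{0,\ldots,n-1\}$.
		\item[(b)] We have $\lvert U(\theta)\rvert\lesssim\sqrt{n/\ell}$.
		\item[(c)] As $n\to\infty$, we have $\|n^{-1}\lvert U\rvert^2-\ell^{-1}1_\Gamma\|_{L^2}\to0$, uniformly in $\alpha$ and in $\ell$ bounded away from $0$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Parts (a) and (b) are the first and second derivative tests of Kusmin--Landau and van der Corput \cite[Theorems~2.1 and~2.2]{GK}. For $0<j<n$, the coefficient of $\ee(-j\theta)$ in $n^{-1}\lvert U\rvert^2$ is
	\[\frac1n\,\ee\Bigl(\alpha j+\frac{\ell j^2}{2n}\Bigr)\sum_{m=0}^{n-1-j}\ee\Bigl(\frac{j\ell m}{n}\Bigr).\]
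	This is at most $1/(2j\ell)$ in modulus, and it differs from $\ell^{-1}\int_\Gamma\ee(j\theta)\,d\theta$ by $O(j^2/n)$. Both functions in (c) are real and have mean $1$, so (c) follows from Parseval's identity.
\end{proof}

\begin{lemma}\label{lem:phases}
	For every $C_0$ and every $\delta>0$ there is $K_1$ such that, if $K\geq K_1$ and \eqref{eq:smooth} holds for some nonzero $\gamma$ in $\Lambda$, then $\mathcal{E}(u)\leq\delta$ for some unimodular $u$.
\end{lemma}

\begin{proof}
	We use parameters $0<\epsilon<1/6$, $0<\tau<1$, $0<\rho<1/2$, and a positive integer $s$. They will be chosen in terms of $C_0$ and $\delta$ only. All $o$-terms refer to $K\to\infty$ with the parameters fixed, and they are uniform in $G$, $w$, and $\gamma$.

	\emph{Segments.} A segment of length $n$ is a set $\{\lambda+m\gamma:0\leq m<n\}$. Cut every coset of $\mathbb{Z}\gamma$ into \emph{short} segments of length $s$. For $j\geq1$, let $r_j$ be the $w$-mass of those $\lambda$ for which $\lambda$ and $\lambda+j\gamma$ lie in different short segments. The average of $r_j$ over the $s$ translates of this partition by multiples of $\gamma$ is $K\min(1,j/s)$. We may therefore assume that
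	\begin{equation}\label{eq:offset}
		\sum_{j\geq1}\frac{r_j}{j^2}\leq K\,\frac{2+\log s}{s}.
	\end{equation}

	Let $n$ be the largest multiple of $s$ not exceeding $\rho K$, so that $n\geq\rho K/2$ for large $K$. Group consecutive short segments into \emph{long} segments of length $n$. Let $w_I$ be the mean of $w$ on the long segment $I$, and let $\widetilde w$ be the function equal to $w_I$ on each $I$. By \eqref{eq:smooth},
	\begin{equation}\label{eq:averaging}
		\|w-\widetilde w\|_2^2\leq\frac1n\sum_{j=1}^{n-1}D(j\gamma)\leq C_0\rho K.
	\end{equation}
	Call $I$ \emph{heavy} if $w_I\geq\tau$. There are at most $2/(\tau\rho)$ heavy segments. Let $H$ be their union, let $L=G\setminus H$, and let $\beta K$ be the $w$-mass of $H$. By \eqref{eq:averaging},
	\begin{equation}\label{eq:light}
		\sum_{\lambda\in L}w(\lambda)^2\leq(\tau+C_0\rho)K.
	\end{equation}

	\emph{The phases.} Divide the arc $\Gamma=[0,(1-3\epsilon)\beta]$ into consecutive arcs $\Gamma_I=[\alpha_I,\alpha_I+\ell_I]$, one for each heavy $I$, of lengths
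	\[\ell_I=(1-3\epsilon)\frac{w_In}{K}.\]
	Note that $\tau\rho/4\leq\ell_I\leq1/2$. On a heavy segment $I$ with initial point $\lambda_I$, put
	\[u(\lambda_I+m\gamma)=\ee\Bigl(\alpha_Im+\frac{\ell_Im^2}{2n}\Bigr).\]
	Let $\Gamma'=[(1-3\epsilon)\beta+\epsilon,1-\epsilon]$. This arc has length $\lvert\Gamma'\rvert=(1-3\epsilon)(1-\beta)+\epsilon$ and distance $\epsilon$ from $\Gamma$. On a short segment $B\subset L$ with initial point $\lambda_B$, put
	\[u(\lambda_B+m\gamma)=\zeta_B\,\ee(m\theta_B),\]
	where $\zeta_B$ is uniform on the unit circle, $\theta_B$ is uniform on $\Gamma'$, and all these variables are independent.

	For a function $\phi$ on $\mathbb{R}/\mathbb{Z}$, define $\check\phi$ on $G$ by $\check\phi(j\gamma)=\int\phi(\theta)\ee(j\theta)\,d\theta$ and $\check\phi=0$ off $\mathbb{Z}\gamma$. Put
	\[\phi_1=\frac{1_\Gamma}{1-3\epsilon}\qquad\text{and}\qquad\phi_2=\frac{1-\beta}{\lvert\Gamma'\rvert}\,1_{\Gamma'}.\]
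	The sum $\phi_1+\phi_2$ has mean $1$ and takes values between $0$ and $1/(1-3\epsilon)$. Hence
	\begin{equation}\label{eq:flat}
		\sum_{\mu\neq0}\lvert\check\phi_1(\mu)+\check\phi_2(\mu)\rvert^2\leq\frac{1}{1-3\epsilon}-1\leq6\epsilon.
	\end{equation}
	We shall compare $A$ with $K(\check\phi_1+\check\phi_2)$. Write $A=A_1+A_2+A_3$, where $A_1$ collects the terms with $\lambda$ and $\lambda+\mu$ in $H$, $A_2$ those with $\lambda$ in $H$ and $\lambda+\mu$ in $L$, and $A_3$ those with $\lambda$ in $L$.

	\emph{The sum $A_1$.} For a character $\chi$ of $G$, write $\chi(\gamma)=\ee(\theta)$. Since $\gamma$ has infinite order, $\theta$ is uniformly distributed under Haar measure. The Fourier transform of $u1_I$ is $\overline{\chi(\lambda_I)}\,U_I(\theta)$, where $U_I$ is the sum in Lemma~\ref{lem:chirp} for the arc $\Gamma_I$. At most three of the arcs $\Gamma_I$ come within distance $\tau\rho/8$ of a given $\theta$. We use part (b) of that lemma for these arcs and part (a) for the others. For large $K$, this gives
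	\begin{equation}\label{eq:sup}
		\lvert\widehat{u1_H}\rvert\leq\sum_I\lvert U_I\rvert\lesssim\sqrt{K/\tau}.
	\end{equation}

	The Fourier transform of $A_1$ is $\overline{\widehat{wu1_H}}\cdot\widehat{u1_H}$. By \eqref{eq:averaging} and \eqref{eq:sup}, replacing $w$ by $\widetilde w$ changes this by $O(K\sqrt{C_0\rho/\tau})$ in $L^2$. What remains is $\sum_Iw_I\lvert U_I\rvert^2$ and a bounded number of cross terms, each of modulus at most $\lvert U_IU_{I'}\rvert$ with $I\neq I'$. By Lemma~\ref{lem:chirp}(c), the first sum differs from $K\phi_1$ by $o(K)$ in $L^2$. The same lemma gives $\|U_IU_{I'}\|_{L^2}=o(K)$, because $\Gamma_I$ and $\Gamma_{I'}$ have disjoint interiors. Thus
	\begin{equation}\label{eq:A1}
		\sum_\mu\lvert A_1(\mu)-K\check\phi_1(\mu)\rvert^2\lesssim\frac{C_0\rho}{\tau}K^2+o(K^2).
	\end{equation}

	\emph{The sum $A_2$.} Fix $\mu$. Averaging over the $\zeta_B$, we get
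	\[\mathbb{E}\lvert A_2(\mu)\rvert^2=\sum_{B\subset L}\mathbb{E}\Bigl\lvert\sum_{\lambda\in H\cap(B-\mu)}w(\lambda)u(\lambda+\mu)\overline{u(\lambda)}\Bigr\rvert^2.\]
	Split $w$ as $\widetilde w+(w-\widetilde w)$. By the Cauchy--Schwarz inequality and \eqref{eq:averaging}, the second part contributes $O(sC_0\rho K)$. As for the first part, $B-\mu$ meets at most two heavy segments. Since $\dist(\theta_B,\Gamma)\geq\epsilon$, Lemma~\ref{lem:chirp}(a) shows that the sum over $I\cap(B-\mu)$ is $O(w_I/\epsilon)$. Each $I$ meets at most $2n/s$ of the sets $B-\mu$, and $\sum_Inw_I^2\leq K$. Hence
	\begin{equation}\label{eq:A2}
		\mathbb{E}\lvert A_2(\mu)\rvert^2\lesssim\Bigl(\frac{1}{\epsilon^2s}+sC_0\rho\Bigr)K.
	\end{equation}

	\emph{The sum $A_3$.} Write $A_3(\mu)=\sum_{B\subset L}Y_B$, where $Y_B$ collects the terms with $\lambda$ in $B$. The variable $Y_B$ involves only $B$ and the one or two short segments that meet $B+\mu$. Each short segment is involved in at most three of the $Y_B$. So each $Y_B$ is independent of all but at most nine of these variables. Since $\lvert Y_B\rvert^2\leq s\sum_{\lambda\in B}w(\lambda)^2$, we get from \eqref{eq:light} that
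	\begin{equation}\label{eq:A3var}
		\mathbb{E}\lvert A_3(\mu)-\mathbb{E}A_3(\mu)\rvert^2\leq9s(\tau+C_0\rho)K.
	\end{equation}

	A term of $A_3(\mu)$ has mean zero unless $\lambda$ and $\lambda+\mu$ lie in the same short segment. In that case $\mu=j\gamma$, and the mean of $u(\lambda+\mu)\overline{u(\lambda)}$ is $\lvert\Gamma'\rvert^{-1}\int_{\Gamma'}\ee(j\theta)\,d\theta$. For $j\geq1$ this has modulus at most $1/(\epsilon j)$. Since $L$ has $w$-mass $(1-\beta)K$, it follows that
	\[\lvert\mathbb{E}A_3(j\gamma)-K\check\phi_2(j\gamma)\rvert\leq\frac{r_j}{\epsilon j}.\]
	Using $r_j\leq K$ and \eqref{eq:offset}, we obtain
	\begin{equation}\label{eq:A3mean}
		\sum_{\mu\in\Lambda\setminus\{0\}}\lvert\mathbb{E}A_3(\mu)-K\check\phi_2(\mu)\rvert^2\leq\frac{2+\log s}{\epsilon^2s}K^2.
	\end{equation}

	\emph{Conclusion.} We combine \eqref{eq:flat}, \eqref{eq:A1}, and \eqref{eq:A3mean} with the bound $w\leq1$. We combine \eqref{eq:A2} and \eqref{eq:A3var} with the identity $\sum_\mu w(\mu)=K$. The result is
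	\[\mathbb{E}\mathcal{E}(u)\lesssim\epsilon+\frac{2+\log s}{\epsilon^2s}+s\tau+C_0\rho\Bigl(s+\frac1\tau\Bigr)+o(1).\]
	Choosing $\epsilon$, $s$, $\tau$, and $\rho$ in this order, and then taking $K$ large, we make the mean smaller than $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $0<\delta<1/16$. We first show that, if $K=k(x,x)$ is large enough in terms of $\delta$ alone, then $\mathcal{E}(u)\leq\delta$ for some unimodular $u$. If $\|w\|_2^2\geq\delta K$, this follows from Lemma~\ref{lem:inverse} and Lemma~\ref{lem:phases}. Otherwise, let the values $u(\lambda)$ be independent and uniform on the unit circle. Then $\mathbb{E}\lvert A(\mu)\rvert^2=\|w\|_2^2$ for every nonzero $\mu$ in $\Lambda$, so $\mathbb{E}\mathcal{E}(u)\leq\|w\|_2^2/K<\delta$.

	Fix such a function $u$ and consider the unit vector
	\[g=\frac{1}{\sqrt K}\sum_{\lambda\in\Lambda}u(\lambda)\overline{v_\lambda(x)}\,v_\lambda.\]
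	Let $g_F$ be the part of this sum indexed by a finite set $F$. The identity $v_\lambda v_\mu=\varrho(\lambda,\mu)v_{\lambda+\mu}$, used once in $\Hk$ and once at the point $x$, gives
	\[\langle g_F,v_\mu g_F\rangle=\frac{\overline{v_\mu(x)}}{K}\sum_{\lambda,\lambda+\mu\in F}w(\lambda)u(\lambda+\mu)\overline{u(\lambda)}.\]
	The square of the modulus is at most $w(\mu)$. By dominated convergence, $E(g_F)\to\mathcal{E}(u)$ as $F$ exhausts $\Lambda$. Lemma~\ref{lem:truncation}, applied to $g_F$ with $t=1$ and $F$ large, therefore gives $\varphi_0$ with $\|\varphi_0\|_{\Mk}\leq1$ and $\|g-\varphi_0\|\leq2\sqrt\delta$.

	Now apply Lemma~\ref{lem:correction} with $\theta=\delta^{1/6}$. We obtain $\varphi$ such that
	\[\|\varphi\|_{\Mk}\leq1+(1+2^{12})\delta^{1/6}\qquad\text{and}\qquad\lvert\widehat\varphi(\lambda)\rvert\geq\lvert\widehat g(\lambda)\rvert=\frac{b_\lambda\lvert e_\lambda(x)\rvert}{\sqrt K}.\]
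	The norm is at most $1+\varepsilon$ if $\delta$ is small enough. Finally,
	\[M\varphi(x)\geq\frac{1}{\sqrt K}\sum_\lambda b_\lambda\lvert e_\lambda(x)\rvert^2=\sqrt K.\qedhere\]
\end{proof}

\section{Theorem~\ref{thm:bombieri}}\label{sec:bombieri}
We follow the proof of Bombieri's formula by subordination, as found for instance in the work of Kayumov and Ponnusamy \cite{KP}. Put $r=\sqrt{\kappa(x,x)}$ and
\[B(a)=a+\frac{(1-a^2)r}{1-ar}.\]
We need three facts from Sections~2 and~3 of \cite{BSZ}.

\begin{enumerate}
	\item[(a)] For every $0<a<1$ there is a contractive multiplier $\varphi$ of $\Hk$ with $M\varphi(x)=B(a)$.
	\item[(b)] For every contractive multiplier $\varphi$ of $\Hk$ there is a contractive multiplier $\Phi$ of a Drury--Arveson space $H^2_d$, with homogeneous parts $\Phi_m$, such that $M\varphi(x)\leq\sum_{m\geq0}\|\Phi_m\|_{H^2_d}r^m$.
	\item[(c)] The unit ball of the multiplier algebra of $H^2_d$ is invariant under the rotations $z\mapsto e^{i\theta}z$ of the variable, and under composition on the left with automorphisms of the disc.
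\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:bombieri}]
	The hypothesis means that $1/3\leq r\leq1/\sqrt2$. With $y=1-ar$, we have $rB(a)=3-2y-(1-r^2)/y$. This is largest at $y=\sqrt{(1-r^2)/2}$, which lies in $[1-r,1]$ because $r\geq1/3$. Hence
	\[\max_{0\leq a\leq1}B(a)=\frac{3-\sqrt{8(1-r^2)}}{r},\]
	which is the asserted value since $r^2=1-1/k(x,x)$. By (a), it is a lower bound for $\mm(x)$.

	For the upper bound, take $\Phi$ as in (b). We may assume that $a=\Phi(0)\geq0$. If $a=1$, then $\Phi$ is constant and $M\varphi(x)\leq1=B(1)$. If $a\leq r$, then the Cauchy--Schwarz inequality gives
	\[M\varphi(x)\leq a+r\sqrt{\frac{1-a^2}{1-r^2}}\leq2r=B(r),\]
	because the middle expression increases with $a$ for $a\leq\sqrt{1-r^2}$.

	Suppose finally that $r<a<1$. By (c), the function $\Psi=(a-\Phi)/(1-a\Phi)$ is a contractive multiplier, and $\Psi(0)=0$. Averaging over rotations shows that $\zeta\mapsto\Psi(\zeta\,\cdot)$ is an analytic map from the disc to the unit ball of the multiplier algebra. By the Schwarz lemma, $\Theta=\Psi(t\,\cdot)/t$ is a contractive multiplier for $0<t<1$. Since $\Theta(0)=0$, removing one constant term at a time yields Littlewood's inequality $\|\sum_n\alpha_n\Theta^n\|_{H^2_d}^2\leq\sum_n\lvert\alpha_n\rvert^2$. We apply it to
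	\[a-\Phi(t\,\cdot)=(1-a^2)\sum_{n\geq1}a^{n-1}t^n\Theta^n\]
	with $t^2=r/a$, and obtain
	\[\sum_{m\geq1}\|\Phi_m\|_{H^2_d}^2\Bigl(\frac ra\Bigr)^m\leq\frac{(1-a^2)^2r}{a(1-ar)}.\]
	By the Cauchy--Schwarz inequality,
	\[M\varphi(x)\leq a+\Bigl(\frac{(1-a^2)^2r}{a(1-ar)}\Bigr)^{1/2}\Bigl(\sum_{m\geq1}(ar)^m\Bigr)^{1/2}=B(a).\qedhere\]
\end{proof}

\end{document}
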